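\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{quoted}{Theorem (Bonk and Eremenko)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Bl}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On the hyperbolicity of spherical surfaces with conical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a complete, simply connected, open surface made of spherical triangles, with total angle at least $2\pi q$ at each vertex, $1<q\leq 3$. Bonk and Eremenko conjectured in 2000 that it is uniformly hyperbolic whenever the circumradii of the triangles stay a definite amount below
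\[
R_q=\arccos\Big(\frac{1}{\sqrt3}\cot\frac{\pi q}{6}\Big),
\]
and they proved this for $q=2$ and $q=3$. We prove the conjecture for all $q$, in a form which requires neither completeness nor a triangulation. The value $R_q$ is sharp. We deduce a Hardy inequality, as well as the linear isoperimetric inequality predicted by the same authors. The proof adapts the method of cutting along equidistance curves by which Barbatis and Tertikas computed Hardy constants of non-convex planar domains.
\end{abstract}

\section{Introduction}

Let $\lambda(z)=2/(1-|z|^2)$ be the density of the hyperbolic metric of the unit disc $\D$. The conformally invariant form of Hardy's inequality is
\begin{equation}\label{hardy0}
\int_{\D}|\nabla u|^2dx\,dy\geq\frac14\int_{\D}u^2\lambda^2\,dx\,dy ,
\end{equation}
valid for Lipschitz functions of compact support. It can be carried over to a surface $S$ once we have a conformal map $\phi$ of $\D$ onto $S$ with
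\begin{equation}\label{lip}
\|\phi'(z)\|\leq L ,\qquad z\in\D ,
\end{equation}
the norm being taken from the hyperbolic metric to the metric of $S$. This is how Ancona \cite{an} derived the constant $1/16$ for simply connected planar domains from Koebe's theorem. Estimate (\ref{lip}) needs some hypothesis on the geometry of $S$. The classical one, due to Ahlfors \cite{ah}, is a negative upper bound for the curvature. We are concerned here with surfaces whose curvature is positive except at isolated points.

By a \emph{spherical surface} we mean a connected Riemann surface $S$ with a conformal metric which, in a suitable coordinate $\zeta$ centred at any given point, has the length element
\begin{equation}\label{cone}
\frac{2\alpha|\zeta|^{\alpha-1}|d\zeta|}{1+|\zeta|^{2\alpha}},\qquad\alpha>0 .
\end{equation}
The total angle at the point is $2\pi\alpha$. The point is \emph{regular} if $\alpha=1$ and \emph{conical} otherwise. A \emph{cap} is an open disc of radius less than $\pi$ on the unit sphere $\Sp$. For a regular point $x$ we let $b(x)$ be the supremum of the radii of the caps which admit a local isometry into the regular part of $S$ taking the centre to $x$. At conical points we put $b=0$. The \emph{Bloch radius} of $S$ is
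\[
\Bl(S)=\sup_{x\in S}b(x).
\]
When $S$ is complete and $\Bl(S)<\pi$, the function $b$ is the distance to the set of conical points.

The basic example is the pull-back of the spherical metric by a meromorphic function. The conical points are then the critical points, and $\Bl$ is the supremum of the radii of the caps on which there is a branch of the inverse function. Suppose that the local degree at each critical point is at least $q$. Following Ahlfors, Pommerenke \cite{po} and Minda \cite{mi} showed that the condition $\Bl<\arccos(1/q)$ suffices for (\ref{lip}). The sharp condition involves the number
\[
R_q=\arccos\Big(\frac{1}{\sqrt3}\cot\frac{\pi q}{6}\Big)=\arctan\sqrt{\frac{-\cos(\pi q/2)}{\cos^3(\pi q/6)}},\qquad 1<q<3,
\]
which is the circumradius of the equilateral spherical triangle with angles $\pi q/3$. We set $R_q=\pi/2$ for $q\geq3$. The following is \cite[Theorem 1.4]{be}.

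\begin{quoted}
Let $S$ be a complete, simply connected, open surface with a locally finite covering by closed spherical triangles, any two of which are disjoint or meet in a common side or in a set of common vertices. Let $q=2$ or $q=3$. Assume that the total angle at each vertex is at least $2\pi q$ and that all circumradii are at most $R_q-\epsilon$, where $\epsilon>0$. Then there is a $K$-quasiconformal map of $S$ onto $\D$ whose inverse is $L$-Lipschitz, with $K$ and $L$ depending only on $\epsilon$.
\end{quoted}

From this they deduced that a non-constant meromorphic function in the plane has inverse branches in caps of every radius less than $R_2=\arctan\sqrt8$. Their proof replaces each triangle by a Euclidean one, using a function of the side lengths that is chosen and analysed separately for each of the two values of $q$. In Remarks 1--3 of the introduction of \cite{be} they made three predictions:

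(a) The theorem holds for every $q\in(1,3]$.

(b) These surfaces satisfy a linear isoperimetric inequality.

(c) The theorem fails if the bound on the circumradii is replaced by the corresponding bound on the areas of the triangles.

The closest later work known to us is that of Oh \cite{oh}. It gives criteria for the hyperbolic type of Aleksandrov surfaces that carry a suitably regular tiling on which negative curvature dominates. We are not aware of a proof of the uniform estimate in (a) for any $q$ other than $2$ and $3$. In this article we establish (a), (b) and (c). The main result is

\begin{theorem}\label{thm1}
Let $q>1$ and $0<R<R_q$. There is a constant $L=L(q,R)$ with the following property. Let $S$ be a simply connected spherical surface with $\Bl(S)\leq R$, all of whose conical points have total angle at least $2\pi q$. Then there is a conformal map $\phi$ of $\D$ onto $S$, and
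\begin{equation}\label{main}
\|\phi'(z)\|\leq L\,b(\phi(z))^{1-1/q},\qquad z\in\D .
\end{equation}
The value $R_q$ is sharp: for each $q>1$ there is a spherical surface conformally equivalent to $\C$ which satisfies the angle condition and has $\Bl\leq R_q$.
\end{theorem}

\begin{corollary}\label{cor1}
The theorem of Bonk and Eremenko holds for every $q\in(1,3]$, with $K=1$ and $L=L(q,\epsilon)$.
\end{corollary}

Since completeness is not assumed, Theorem \ref{thm1} applies directly to meromorphic functions, with or without asymptotic values. In particular it gives a short new proof of the covering theorems of \cite{be}. For $q<3$ the extremal surface is built on the hexagonal pattern. By contrast, Zhang \cite{zh} has recently shown that the hexagonal example of Ahlfors and Grunsky is not extremal for the Euclidean Bloch constant.

Our second theorem contains (b). We write $|G|$ for area and $\ell(\partial G)$ for length.

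\begin{theorem}\label{thm2}
Let $S$ and $L$ be as in Theorem \ref{thm1}.

{\rm(i)} For all $u\in C_c^\infty(S)$,
\[
\int_S|\nabla u|^2dA\geq\frac1{4L^2}\int_S\frac{u^2}{b^{2-2/q}}\,dA .
\]

{\rm(ii)} There is $h=h(q,R)$ such that $|G|\leq h\,\ell(\partial G)$ for every relatively compact open set $G\subset S$ with smooth boundary.
\end{theorem}

Lastly, an elementary example confirms (c).

\begin{theorem}\label{thm3}
Let $q>1$, $\epsilon>0$ and $K,L\geq1$. There is a complete, simply connected, open surface, triangulated by spherical triangles of area less than $\epsilon$ and with total angle at least $2\pi q$ at each vertex, which has no $K$-quasiconformal map onto $\D$ with $L$-Lipschitz inverse.
\end{theorem}

The plan of the proof of Theorem \ref{thm1} comes from Barbatis and Tertikas \cite{bt}. They cut a domain along an equidistance curve, use on each part an explicit solution of a model equation, and check the sign of the line integral left on the cut. They then add up inequalities which hold on the parts with no boundary condition on the cut.

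We use two decompositions. The first is along the curves equidistant from the conical points. There we glue a radial model solution, which spreads the negative curvature of each conical point over a small disc. This step is also a form of Ahlfors' method of supporting metrics, and by itself it cannot pass $\arccos(1/q)$, because the new metric still has positive curvature in places. The second decomposition is into triangles. On each of them that positive curvature is absorbed by an inequality with Neumann conditions, which is uniform even for degenerate triangles. What makes the method sharp is that these inequalities can be added without matching anything along the sides.

The triangles are those of the Delaunay decomposition, which was brought into this subject in \cite{be0}. Comparing their areas with that of the equilateral triangle is the idea behind the covering bound of Fejes T\'oth \cite{ft}. Our constants are effective, but we have not tried to make them good.

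Section \ref{sec:aux} contains the lemmas on triangles, the model solution and a variant of the Schwarz lemma. Sections \ref{sec:main}--\ref{sec:area} treat the three theorems in turn.

\section{Auxiliary results}\label{sec:aux}

Throughout this section $q>1$ and $R\in(0,R_q)$ are fixed, and all constants depend only on them. We set
\[
\eta=1-\frac1q ,\qquad A_R=6\arctan\frac1{\sqrt3\cos R}-\pi .
\]
The condition $0<R<R_q$ gives $0<A_R<\pi(q-1)$, hence $A_R/(\pi+A_R)<\eta$. We may therefore fix $\kappa\in(0,\eta)$ and $\gamma>0$ such that
\begin{equation}\label{kappa}
\kappa(\pi+A)\geq(1+2\gamma)A ,\qquad 0<A\leq A_R .
\end{equation}
We begin with a classical fact.

\begin{lemma}\label{lem:area}
A spherical triangle of circumradius $r\leq R$ has area at most $A_R$.
\end{lemma}

\begin{proof}
Let the vertices divide the circumcircle into arcs of angles $2\omega_1,2\omega_2,2\omega_3$, so that $\sum\omega_i=\pi$. The isosceles triangle formed by the centre and the $i$-th side has base angles $|\theta(\omega_i)|$, where
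\[
\theta(\omega)=\arctan\frac{\cot\omega}{\cos r}.
\]
This triangle counts negatively when $\omega_i>\pi/2$, so the angle sum of the given triangle is $2\sum\theta(\omega_i)$. Since
\[
\theta'(\omega)=-\frac{\cos r}{\cos^2\omega+\cos^2r\sin^2\omega},
\]
the function $\theta$ is concave on $(0,\pi/2]$. If all $\omega_i\leq\pi/2$, the angle sum is thus at most $6\theta(\pi/3)\leq\pi+A_R$. If $\omega_3>\pi/2$, then
\[
\sum\theta(\omega_i)=\theta(\omega_1)+\theta(\omega_2)-\theta(\omega_1+\omega_2).
\]
By concavity this does not decrease when $\omega_1$ is increased to $\pi/2-\omega_2$, which returns us to the first case.
\end{proof}

Let $T$ be a spherical triangle of circumradius at most $R$. Central projection onto the tangent plane at its circumcentre maps $T$ onto a plane triangle $T'$. Put
\[
\Lambda=\frac1{\cos^2R},\qquad D=2\tan R .
\]
The projection multiplies lengths by factors in $[1,\Lambda]$ and areas by factors in $[1,\Lambda^2]$, and $T'$ has diameter at most $D$. We define
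\[
\delta=\min\Big\{\frac D{2\Lambda},\ \frac{\kappa}{4\Lambda^3D(1+2\gamma)}\Big\}\leq\frac12,\qquad M=\frac\kappa{1-\cos\delta},
\]
and we denote by $T_\delta$ the set of points of $T$ at distance less than $\delta$ from a vertex.

\begin{lemma}\label{lem:corner}
For every spherical triangle $T$ of circumradius at most $R$,
\[
M|T_\delta|\geq(1+2\gamma)|T| .
\]
\end{lemma}

\begin{proof}
Let $H$ be the altitude of $T'$ over its longest side. It is the smallest of the three altitudes.

\emph{Case A:} $H\geq2\Lambda\delta$. Each vertex of $T$ is then at distance at least $2\delta$ from the opposite side. So $T_\delta$ consists of three disjoint sectors of radius $\delta$, whose angles add up to $\pi+|T|$. Hence $M|T_\delta|=\kappa(\pi+|T|)$, and the claim follows from Lemma \ref{lem:area} and (\ref{kappa}).

\emph{Case B:} $H<2\Lambda\delta$. We choose coordinates in which the longest side of $T'$ is $[-a_1,a_2]\times\{H\}$ and the opposite vertex is the origin. The angles adjacent to the longest side are acute, so $0<a_1,a_2\leq D$. Let
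\[
s=\frac\delta{2D},\qquad t=\frac1{4\Lambda}.
\]
As $s\leq t<1$, the map $(x,y)\mapsto(sx,ty)$ sends $T'$ into itself. On its image $|x|\leq\delta/2$ and $|y|\leq\delta/2$, so the image lies in the projection of $T_\delta$. Therefore
\[
|T_\delta|\geq\frac{st}{\Lambda^2}|T'|\geq\frac{\delta}{8\Lambda^3D}|T| .
\]
Since $M\geq2\kappa/\delta^2$, the claim follows from the choice of $\delta$.
\end{proof}

The next inequality involves no boundary condition.

\begin{lemma}\label{lem:neumann}
There is $C_1>0$ such that for every spherical triangle $T$ of circumradius at most $R$ and every $u\in H^1(T)$,
\[
C_1\int_T|\nabla u|^2dA+\int_T\big(M\one_{T_\delta}-1-\gamma\big)u^2\,dA\geq0 .
\]
\end{lemma}

\begin{proof}
Let $W=M\one_{T_\delta}-1-\gamma$. By Lemma \ref{lem:corner} we have $\int_TW\,dA\geq\gamma|T|$. The same lemma gives $M\geq1+2\gamma$, so $|W|\leq M$. Write $u=\bar u+u_0$, where $\bar u$ is the mean of $u$ on $T$. Then, with $\|\cdot\|$ the norm of $L^2(T)$,
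\[
\int_TWu^2dA\geq\gamma|T|\bar u^2-2M|\bar u|\,|T|^{1/2}\|u_0\|-M\|u_0\|^2\geq-\Big(\frac{M^2}\gamma+M\Big)\|u_0\|^2 .
\]
By the theorem of Payne and Weinberger \cite{pw}, the first non-zero Neumann eigenvalue of a convex plane domain of diameter at most $D$ is at least $\pi^2/D^2$. Applied to $T'$, this gives $\|u_0\|^2\leq\pi^{-2}D^2\Lambda^2\|\nabla u\|^2$.
\end{proof}

We now introduce the model solution. Let $f$ be the continuous function on $(0,\pi)$ which vanishes for $r\geq\delta$ and satisfies
\begin{equation}\label{ode}
-f'(r)\sin r=\eta-\kappa\,\frac{1-\cos r}{1-\cos\delta}-(\eta-\kappa)\Big(\frac r\delta\Big)^{2/q},\qquad0<r\leq\delta .
\end{equation}
Let $\mu=(f'\sin r)'/\sin r$, which is the Laplacian of $f$ regarded as a radial function on $\Sp$. Explicitly, $\mu=0$ for $r\geq\delta$ and
\begin{equation}\label{mu}
\mu(r)=M+\frac{2(\eta-\kappa)}{q\,\delta^{2/q}}\cdot\frac{r^{2/q-1}}{\sin r},\qquad0<r<\delta .
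\end{equation}

\begin{lemma}\label{lem:f}
{\rm(i)} We have $f\geq0$ and $f'\leq0$, and $f'$ is locally Lipschitz.

{\rm(ii)} The function $r^\eta e^{f(r)}$ extends to a positive continuous function on $[0,\pi/2]$.

{\rm(iii)} There are $c_1,C_2>0$ such that
\[
c_1e^{2f(r)}+M\one_{\{r<\delta\}}-\gamma\leq\mu(r)\leq C_2e^{2f(r)},\qquad0<r\leq\frac\pi2 .
\]
\end{lemma}

\begin{proof}
The right-hand side of (\ref{ode}) decreases from $\eta$ to $0$, which gives (i). Near zero $f'(r)+\eta/r=O(r^{2/q-1})$, which is integrable, and (ii) follows. The last term of (\ref{mu}) is comparable to $r^{2/q-2}=r^{-2\eta}$, hence to $e^{2f}$ by (ii). This proves (iii) for $r<\delta$. For $r\geq\delta$ it is enough that $c_1\leq\gamma$.
\end{proof}

Ahlfors' lemma bounds a density $\sigma$ for which $\Delta\log\sigma\geq c\sigma^2$. We shall only have this inequality in the sense of quadratic forms, and up to a multiple of the Dirichlet integral. The next lemma shows that this is enough. Its proof combines the familiar rescaling at a maximum point (compare \cite{za}) with a logarithmic cut-off.

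\begin{lemma}\label{lem:schwarz}
Let $\sigma\geq0$ be continuous on $\overline\D$, with finitely many zeros and with $\log\sigma\in L^1(\D)$. Assume that the distribution $\nu=\Delta\log\sigma$ satisfies $\nu\geq-\sigma^2$ in $\D$, so that it is a measure, and that
\begin{equation}\label{form}
\int u^2d\nu\geq c_1\int u^2\sigma^2\,dx\,dy-C_1\int|\nabla u|^2dx\,dy
\end{equation}
for all Lipschitz $u$ with compact support in $\D$. Then
\[
\sigma(0)\leq L_0:=2\exp\Big(\frac{e^2(8+2C_1)}{c_1}\Big).
\]
\end{lemma}

\begin{proof}
Let $2N$ be the maximum of $(1-|z|)\sigma(z)$, attained at $z_0$. Then $\sigma(0)\leq2N$, so we may assume that $N>1$. On the disc $|z-z_0|\leq(1-|z_0|)/2$ we have $\sigma\leq2\sigma(z_0)$. We replace $\sigma$ by
\[
z\mapsto\frac1{\sigma(z_0)}\,\sigma\Big(z_0+\frac z{\sigma(z_0)}\Big).
\]
Both hypotheses on $\nu$ are invariant under this change. They now hold in a neighbourhood of the disc $|z|\leq N$, on which $\sigma\leq2$, and $\sigma(0)=1$.

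Let $m(s)$ be the mean of $\log\sigma$ on the circle $|z|=e^s$, and let $k=\log N$. Clearly $m\leq\log2$ for $s\leq k$. Since $\nu\geq-4$ in $|z|<N$, the function $\log\sigma+|z|^2$ is subharmonic there, and hence $m(s)\geq-1$ for $s\leq0$. By Jensen's inequality,
\begin{equation}\label{mass}
\int_{|z|<1}\sigma^2dx\,dy\geq\pi e^{-2}.
\end{equation}
Take $u=1$ for $|z|\leq1$, $u=1-k^{-1}\log|z|$ for $1\leq|z|\leq N$, and $u=0$ elsewhere. Its Dirichlet integral is $2\pi/k$. For almost every $s$ we have $\nu(\{|z|<e^s\})=2\pi m'(s)$, so
\[
\int u^2d\nu=\frac{4\pi}k\int_0^k\Big(1-\frac sk\Big)m'(s)\,ds=\frac{4\pi}k\Big(\frac1k\int_0^km\,ds-m(0)\Big)\leq\frac{8\pi}k .
\]
Now (\ref{form}) and (\ref{mass}) give $c_1e^{-2}\leq(8+2C_1)/k$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:main}

We first work on a closed surface, where there is no condition on the angles. Let $X$ be a compact spherical surface and let $P\subset X$ be a finite set containing all its conical points. We assume that
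\begin{equation}\label{dense}
d(x):=\dist(x,P)\leq R ,\qquad x\in X ,
\end{equation}
with $R$ as in Section \ref{sec:aux}. The proof of the theorem rests on the following proposition.

\begin{proposition}\label{prop}
{\rm(i)} In the sense of distributions in $X\setminus P$,
\[
\Delta_Xf(d)\geq\mu(d).
\]

{\rm(ii)} Let $V=M\one_{\{d<\delta\}}-1-\gamma$. If $u$ is bounded, is locally Lipschitz in $X\setminus P$ and has finite Dirichlet integral, then
\[
C_1\int_X|\nabla u|^2dA+\int_XVu^2dA\geq0 .
\]
\end{proposition}

Two geometric lemmas are needed. They are known in essence (compare \cite[Lemma 2.3]{be}), and we prove them in the form that we use.

An \emph{empty cap} is a local isometry $\iota$ of a cap $B$ into $X\setminus P$. If the centre is mapped to $x$, then the radii of $B$ are mapped to all the geodesics of that length issuing from $x$. Hence the radius is at most $d(x)\leq R<\pi/2$, and in particular $B$ is convex. Conversely, for each $x\in X\setminus P$ the exponential map gives an empty cap $\iota_x:B_x\to X\setminus P$ of radius $d(x)$ centred at $x$, which is unique up to an isometry of $\Sp$.

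\begin{lemma}\label{lem:ext}
An empty cap $\iota:B\to X\setminus P$ extends to a $1$-Lipschitz map of $\overline B$, and the set $Z\subset\partial B$ of points mapped into $P$ is finite. If $B'$ is a cap whose centre and radius are sufficiently close to those of $B$, and $B'\cap Z=\emptyset$, then there is an empty cap defined on $B'$ which agrees with $\iota$ on $B\cap B'$.
\end{lemma}

\begin{proof}
Since $B$ is convex, $\iota$ is $1$-Lipschitz and extends to $\overline B$. Let $U$ be a small cap centred at $z\in\partial B$. If $\iota(z)\notin P$, the restriction of $\iota$ to $B\cap U$ extends to an isometry of $U$ into $X\setminus P$.

Suppose that $\iota(z)=p\in P$. Segments issuing from $z$ into $B$ are mapped to geodesics issuing from $p$. So in polar coordinates about $z$ and $p$ the map has the form $(r,\vartheta)\mapsto(r,\pm\vartheta+{\rm const})$, the second angle being taken modulo the total angle at $p$. This formula defines a local isometry into $X\setminus P$ on $U$ slit along the prolongation of the radius of $B$ that ends at $z$. In particular $z$ is isolated in $Z$, and so the compact set $Z$ is finite.

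By the compactness of $\partial B$, the images of all the radii not ending in $Z$ can be prolonged by a fixed length as geodesics of $X\setminus P$. Thus $\iota$ extends, as a local isometry into $X\setminus P$, to a larger concentric cap from which the radial slits starting at the points of $Z$ have been removed. A cap $B'$ close to $B$ is convex, lies in the larger cap and contains the centre of $B$. It therefore cannot meet a slit without containing a point of $Z$.
\end{proof}

We write $Z_x$ for the set $Z$ of $\iota_x$. It is not empty.

\begin{lemma}\label{lem:del}
There are at most countably many spherical triangles $T_j$ of circumradius at most $R$, and $1$-Lipschitz maps $\iota_j:T_j\to X$, with the following properties. Each $\iota_j$ sends the vertices into $P$ and is an injective local isometry on the interior of $T_j$. The images of the interiors are pairwise disjoint and cover $X$ up to a null set.
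\end{lemma}

\begin{proof}
When $Z_x$ has at least three points, let $Q_x\subset\overline{B}_x$ be the convex spherical polygon that they span. Fix $y\in X\setminus P$. We shall show that $y$ lies in the image of some $Q_x$, and that there is at most one pair $(x,y')$ with $y'$ in the interior of $Q_x$ and $\iota_x(y')=y$. It follows that the interiors are mapped injectively onto disjoint open sets, so that there are at most countably many polygons. The lemma is then obtained by drawing diagonals.

Regard $\Sp$ as a subset of $\R^3$, and fix the germ of an isometry taking a point $y_0\in\Sp$ to $y$. The cap with centre $c$ and radius $r<\pi/2$ can be written as
\[
B(\xi)=\{z\in\Sp:\ \xi\cdot z>1\},\qquad\xi=c/\cos r .
\]
Let $\mathcal K$ be the set of $\xi$ for which $\xi\cdot y_0>1$ and the germ extends to an empty cap on $B(\xi)$. Any two such extensions agree on their common domain, which is convex. The set $\mathcal K$ is non-empty and $|\xi|\leq1/\cos R$ on it. It contains each of its limit points $\xi$ with $\xi\cdot y_0>1$, because every compact subset of $B(\xi)$ lies in the approximating caps from some index on.

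\emph{Existence.} By the above, $\xi\cdot y_0$ attains its maximum on $\mathcal K$. Among the maximizers we choose one of largest norm, and we let $Z$ be the set attached to its empty cap by Lemma \ref{lem:ext}.

The point $y_0$ belongs to the convex cone generated by $Z$. Otherwise there would be a vector $v$ with $v\cdot y_0>0$ and $v\cdot z\leq0$ for all $z\in Z$. Lemma \ref{lem:ext} would then give $\xi+tv\in\mathcal K$ for small $t>0$, contradicting maximality.

Moreover $Z$ spans $\R^3$. Indeed, if $v\neq0$ were orthogonal to $Z$, it would be orthogonal to $y_0$. Then both $\xi+tv$ and $\xi-tv$ would be maximizers for small $t$, and one of them has larger norm than $\xi$.

So the empty cap on $B(\xi)$ is one of the $\iota_x$, the set $Z_x$ has at least three points, and $y\in\iota_x(Q_x)$.

\emph{Uniqueness.} Let $(x,y')$ be a pair as above. After composing with an isometry of $\Sp$ we may assume that $y'=y_0$ and that $\iota_x$ extends the fixed germ. Then $B_x=B(\xi)$ for some $\xi\in\mathcal K$, and $\xi$ determines the pair. Since $y_0$ is interior to $Q_x$, we have $y_0=\sum t_iz_i$, where $z_i$ runs over $Z_x$ and all $t_i>0$.

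Let $\xi'\in\mathcal K$. No $z_i$ lies in $B(\xi')$, since otherwise the two maps would agree along the segment from $y_0$ to $z_i$, and the empty cap on $B(\xi')$ would send $z_i$ into $P$. Hence
\[
\xi'\cdot y_0=\sum t_i\,\xi'\cdot z_i\leq\sum t_i=\xi\cdot y_0 .
\]
Equality forces $\xi'\cdot z_i=\xi\cdot z_i$ for all $i$, and thus $\xi'=\xi$. So $\xi$ is the only maximizer, and the pair is unique.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
(i) The statement is local. Let $x_0\in X\setminus P$, and use $\iota_{x_0}$ to identify a neighbourhood of $x_0$ with a neighbourhood of the centre of $B_{x_0}$. Let $d_1,\dots,d_n$ be the spherical distances to the points of $Z_{x_0}$. Near $x_0$ we have
\[
d=\min(d_1,\dots,d_n).
\]
The inequality $\leq$ holds because $\iota_{x_0}$ is $1$-Lipschitz. The inequality $\geq$ follows from Lemma \ref{lem:ext}, applied to the cap with centre $x$ and radius $\min_id_i(x)$.

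The equidistance curves are therefore arcs of great circles, and they cut a small disc about $x_0$ into sectors $\Omega_i$ on which $d=d_i$. Let $\Gamma_{ij}$ be the common boundary of two adjacent sectors, and let $\vec n$ be its unit normal pointing from $\Omega_i$ into $\Omega_j$. Let $\varphi\geq0$ be a test function supported in the disc. We apply Green's formula to $f(d_i)$ in each $\Omega_i$ and add the results. This gives
\[
\int f(d)\,\Delta_X\varphi\,dA=\int\mu(d)\,\varphi\,dA-\sum_{i<j}\int_{\Gamma_{ij}}f'(d)\,(\nabla d_i-\nabla d_j)\cdot\vec n\;\varphi\,ds .
\]
The function $d_i-d_j$ passes from negative to positive values as we cross $\Gamma_{ij}$ in the direction $\vec n$, so $(\nabla d_i-\nabla d_j)\cdot\vec n\geq0$. Since $f'\leq0$, the line integrals make a non-negative contribution to the right-hand side.

(ii) On $(T_j)_\delta$ we have $d\circ\iota_j<\delta$. Hence $V\circ\iota_j\geq M\one_{(T_j)_\delta}-1-\gamma$ on $T_j$. We apply Lemma \ref{lem:neumann} to $u\circ\iota_j$ and sum over $j$.
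\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use Section \ref{sec:aux} and Proposition \ref{prop} with $R'=(R+R_q)/2$ in place of $R$.

\emph{Step 1: reduction to a closed surface.} Let $\phi$ be an injective holomorphic map of a disc $|z|<t_0$, $t_0>1$, into $S$. Let $\rho|dz|$ be the pull-back of the metric of $S$. We claim that
\begin{equation}\label{claim}
\rho(0)\leq L\,b(\phi(0))^\eta
\end{equation}
with $L=L(q,R)$. This is trivial if $\phi(0)$ is conical, so we assume that it is not.

Choose a circle $|z|=t$, $1<t<t_0$, free of conical points, and inscribe in it a geodesic polygon with very short sides. The polygon bounds a Jordan domain $G\supset\overline\D$. Let $X$ be the double of $\overline G$ along its boundary, which is a compact spherical surface.

Fix $0<\epsilon<R'-R$. Let $P$ consist of the conical points of $G$, their mirror images, and a finite subset of $\partial G$ which contains the corners and is $\epsilon$-dense in $\partial G$. For $x\in G$, the distance from $x$ to the union of $\partial G$ and the conical points of $G$ is at most $b(\phi(x))$. For otherwise the exponential map at $x$, followed by $\phi$, would contradict the definition of $b$. Hence
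\begin{equation}\label{db}
d(x)\leq b(\phi(x))+\epsilon\leq R' ,\qquad x\in G .
\end{equation}
By symmetry and continuity, $d\leq R'$ on all of $X$.

\emph{Step 2: the new density.} The points of $P$ in $\overline\D$ are exactly the conical points there. Away from them we define
\[
\sigma=\rho\,e^{f(d)}\geq\rho .
\]
Near a conical point of angle $2\pi\alpha$ we have $d=2\arctan|\zeta|^\alpha$ in the coordinate of (\ref{cone}). By Lemma \ref{lem:f}(ii), $\sigma$ is there the product of a positive continuous function and
\[
|\zeta|^{\alpha-1-\eta\alpha}=|\zeta|^{\alpha/q-1}.
\]
The exponent is non-negative because $\alpha\geq q$. This is the only use of the angle condition. It shows that $\sigma$ is continuous on $\overline\D$, that it has finitely many zeros, and that $\log\sigma$ is integrable.

In $\D\setminus P$ we have $\Delta\log\rho=-\rho^2$. Proposition \ref{prop}(i) then gives
\begin{equation}\label{sub}
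\nu:=\Delta\log\sigma\geq(\mu(d)-1)\rho^2 .
\end{equation}
The right-hand side lies between $-\sigma^2$ and $C_2\sigma^2$ by Lemma \ref{lem:f}(iii), so its logarithmic potential $U$ is continuous. The function $\log\sigma-U$ is subharmonic in $\D\setminus P$ and bounded above, so the points of $P$ are removable for it. Thus (\ref{sub}) holds in the whole of $\D$. In particular $\nu\geq-\sigma^2$.

\emph{Step 3: the quadratic form.} By (\ref{sub}) and Lemma \ref{lem:f}(iii),
\[
\nu\geq c_1\sigma^2+V\rho^2 .
\]
Let $u$ be Lipschitz with compact support in $\D$, and extend it by zero to $X$. The Dirichlet integral is conformally invariant, so Proposition \ref{prop}(ii) gives
\[
\int_\D Vu^2\rho^2\,dx\,dy\geq-C_1\int_\D|\nabla u|^2dx\,dy .
\]
Hence (\ref{form}) holds, and Lemma \ref{lem:schwarz} yields $\sigma(0)\leq L_0$. By Lemma \ref{lem:f}(ii) and (\ref{db}),
\[
\rho(0)\leq L_0\,e^{-f(d(0))}\leq L\,d(0)^\eta\leq L\big(b(\phi(0))+\epsilon\big)^\eta ,
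\]
where $L$ depends only on $q$ and $R$. Letting $\epsilon\to0$ we obtain (\ref{claim}).

\emph{Step 4: conclusion.} If $S$ were conformally the plane or the sphere, the maps $z\mapsto z_0+tz$, with $z_0$ regular and $t$ large, would violate (\ref{claim}). By the uniformization theorem there is thus a conformal map $\phi$ of $\D$ onto $S$. We apply (\ref{claim}) to $z\mapsto\phi(\tau(tz))$, where $\tau$ is an automorphism of $\D$ and $t<1$. Letting $t\to1$ we obtain (\ref{main}).

\emph{Step 5: sharpness.} Let $1<q<3$. Glue equilateral spherical triangles with angles $\pi q/3$ in the pattern of the triangular lattice, six at each vertex. All vertices have total angle $2\pi q$. The surface is the universal cover of a torus, hence conformally equivalent to $\C$. Every point is within distance $R_q$ of a vertex (see the next proof), so $\Bl\leq R_q$.

For $q\geq3$ take $\C$ with the pull-back of the spherical metric by $e^z$. There are no conical points, and $\Bl\leq\pi/2$ because a cap of larger radius contains $0$ or $\infty$.
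\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Consider a spherical triangle with vertices $z_i\in\Sp$, circumcentre $c$ and circumradius $r<\pi/2$. A point of it has the form $y=\sum t_iz_i$ with $t_i\geq0$, and
\[
\cos r\sum t_i=c\cdot y\leq1=y\cdot y\leq\max_i(y\cdot z_i)\sum t_i .
\]
So $y$ is within distance $r$ of a vertex. The conical points of the given surface are precisely its vertices, hence $\Bl(S)\leq R_q-\epsilon$. Theorem \ref{thm1} provides a conformal map of $\D$ onto $S$ with $\|\phi'\|\leq2L$, and its inverse is the required map.
\end{proof}

\section{Hardy and isoperimetric inequalities}\label{sec:iso}

We identify $S$ with $\D$ by means of $\phi$ and write its metric as $\rho|dz|$. Then (\ref{main}) becomes
\begin{equation}\label{rho}
\rho\leq L\,b^\eta\lambda\leq2L\lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}, part (i)]
By (\ref{rho}) we have $\lambda^2\geq L^{-2}b^{-2\eta}\rho^2$ at all regular points. The result follows from (\ref{hardy0}) and the conformal invariance of the Dirichlet integral.
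\end{proof}

For part (ii) we need the following theorem of Fiala \cite{fi} and Hartman \cite{ha} on inner parallel curves; see also \cite[Chapter 1]{bz}. Consider a smooth Riemannian metric on a closed topological disc with smooth boundary. Let $\ell_0$ be the length of the boundary and $\omega^+$ the integral of the positive part of the Gauss curvature. Then for almost every $t>0$ the set of points at distance $t$ from the boundary has length
\begin{equation}\label{fiala}
l(t)\leq\ell_0+\omega^+t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}, part (ii)]
Treating the components separately and filling in their holes, we may assume that $G$ is a Jordan domain with $\overline G\subset\D$. Let $A=|G|$ and $\epsilon=\ell(\partial G)/A$. We have to bound $\epsilon$ from below, so we assume that $\epsilon\leq1/4$.

We first smooth the metric. The function $\rho$ is continuous, and $-\Delta\log\rho\leq\rho^2$ as distributions, since all conical points have angle greater than $2\pi$. Let $\chi_n$ be standard mollifiers and put $\rho_n=\exp(\chi_n*\log\rho)$ near $\overline G$. Then $\rho_n$ is smooth and positive, $\rho_n\to\rho$ away from the conical points, and
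\[
\rho_n\leq\chi_n*\rho ,\qquad-\Delta\log\rho_n\leq\chi_n*\rho^2 .
\]
Hence we can fix $n$ so large that, for the metric $\rho_n|dz|$ on $\overline G$, the area is at least $A/2$ and
\[
\ell_0\leq2\epsilon A ,\qquad\omega^+\leq2A ,\qquad\rho_n\leq4L\lambda .
\]

Let $t(z)$ be the distance to $\partial G$ in this metric. By (\ref{fiala}), $l(t)\leq2A(\epsilon+t)$. The coarea formula shows that the set $\{t<1/4\}$ has area at most $3A/16$, so that $\{t\geq1/4\}$ has area at least $A/4$. We define
\[
u=\log\Big(1+\frac{\min(t,1/4)}\epsilon\Big)\quad\mbox{in }G ,\qquad k=\log\Big(1+\frac1{4\epsilon}\Big),
\]
and we extend $u$ by zero. Then
\[
\int|\nabla u|^2dx\,dy=\int_0^{1/4}\frac{l(t)}{(\epsilon+t)^2}\,dt\leq2Ak .
\]
On the other hand, by (\ref{hardy0}),
\[
\int|\nabla u|^2dx\,dy\geq\frac1{64L^2}\int_Gu^2\rho_n^2\,dx\,dy\geq\frac{Ak^2}{256L^2}.
\]
Thus $k\leq512L^2$, and the inequality holds with $h=4\exp(512L^2)$.
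\end{proof}

\section{Surfaces made of triangles of small area}\label{sec:area}

The upper bound on the circumradii was used for more than Lemma \ref{lem:area}: it also kept the constants $\Lambda$ and $D$ finite. The example below shows that this second use is essential.

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix an integer $N\geq6q+2$ such that $\beta:=2\pi q/N<\epsilon/2$. For $\pi/2<a<\pi$ let $T(a)$ be the isosceles spherical triangle with legs of length $a$ and apex angle $\beta$. It lies in a lune of angle $\beta$, so its area is less than $\epsilon$. Its base has length $e(a)$, where $\sin(e(a)/2)=\sin a\,\sin(\beta/2)$. Hence $e(a)\to0$ as $a\to\pi$.

Take the combinatorial triangulation of the plane with $N$ triangles at every vertex, and single out a vertex $O$. Realize the $N$ triangles at $O$ as copies of $T(a)$ with apex $O$, and all the others as equilateral spherical triangles of side $e(a)$. For $a$ close to $\pi$ all areas are less than $\epsilon$. The total angle at $O$ is $2\pi q$, and at any other vertex it exceeds $(N-2)\pi/3\geq2\pi q$. Only two shapes of triangle occur, so the resulting surface $S_a$ is complete.

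Let $r$ be the distance from the apex. On $\Sp$ the set $\{r\geq a\}$ is convex, so it contains the base of $T(a)$. Hence the triangles at $O$ contain the cone $\{r<a\}$ of angle $2\pi q$. Put $k=\log\tan(a/2)$ and define
\[
u=\min\Big\{1,\ 1-\frac1k\log\tan\frac r2\Big\}
\]
on this cone and $u=0$ elsewhere. Since $u=1$ for $r\leq\pi/2$, we have
\[
\int_{S_a}|\nabla u|^2dA=\frac{2\pi q}k ,\qquad\int_{S_a}u^2dA\geq2\pi q .
\]

Suppose that $\psi$ is a $K$-quasiconformal map of $S_a$ onto $\D$ with $L$-Lipschitz inverse, and let $v=u\circ\psi^{-1}$. The quasi-invariance of the Dirichlet integral, inequality (\ref{hardy0}) and the Lipschitz bound give in turn
\[
\int_{S_a}|\nabla u|^2dA\geq\frac1K\int_\D|\nabla v|^2dx\,dy\geq\frac1{4K}\int_\D v^2\lambda^2\,dx\,dy\geq\frac1{4KL^2}\int_{S_a}u^2dA .
\]
Therefore $k\leq4KL^2$, which is false when $a$ is close enough to $\pi$.
\end{proof}

\end{document}
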